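\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Alb}{{\rm Alb}}
\newcommand{\alb}{{\rm alb}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\LL}{{\mathbb L}}
\renewcommand{\P}{{\mathbb P}}
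\newcommand{\Q}{{\mathbb Q}}

\begin{document}

\title[Trivializing K\"unneth projectors]{Trivializing K\"unneth Projectors at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The K\"unneth projector onto $H^1(U)$ is induced by a cycle fully trivialized at infinity, for every smooth variety $U$ over an algebraically closed field $k$, if and only if certain Somekawa $K$-groups of $k$ are torsion. This holds over $\overline{\F}_p$, and fails for an affine surface unless $k$ is algebraic over a finite or global field. On the complement of a very general, sufficiently ample complex hypersurface, every correspondence acts on reduced cohomology by a scalar.
\end{abstract}
\maketitle

\section{Introduction}

Let $U$ be a smooth variety of dimension $d$ over an algebraically closed field $k$, and write $\pi^i:H^*(U)\to H^i(U)$ for the K\"unneth projectors. If $U$ is projective, $\pi^1$ is the class of an algebraic cycle \cite{Kl}, which may be taken idempotent modulo rational equivalence \cite{Mu}. If $U=X\setminus D$ with $X$ projective, a correspondence on $U$ should be a cycle on $X\times U$ together with a trivialization along $D\times U$. In other words it should be an element of
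\begin{equation}\label{end}
H^{2d}_M(X\times U,D\times U;\Q(d))=\End(M(U)),
\end{equation}
where $M(U)$ is Voevodsky's motive with rational coefficients. We call $\pi^i$ \emph{algebraic} if it is induced by an endomorphism of $M(U)$. For $X$ smooth, Bloch and Esnault \cite[Theorem 2.8]{BE} induce $\pi^1$ by a cycle which is trivialized along $D\times U$ only in part. They leave open whether a full trivialization exists. That is the question treated here.

In general the answer is no. For instance, if $U$ is the complement of the zero section in the canonical bundle of a curve $C$ of genus $\ge2$, then $\pi^1$ is algebraic exactly when the Faber--Pandharipande cycle of $C$ vanishes (Example \ref{ex:FP}).

Our main result, Theorem \ref{thm:main}, identifies the obstruction. The projector $\pi^1$ is algebraic for all smooth $U$ over $k$ if and only if Somekawa's group $K(k;A,G)$ is torsion for every abelian variety $A$ and every semiabelian variety $G$. When this is so, $\pi^1$ is induced by an idempotent of $M(U)$, and $U$ need not be quasi-projective or have a smooth completion. The condition holds for $k=\overline{\F}_p$. It fails, and there is an affine surface on which $\pi^1$ is not algebraic, for every $k$ other than $\overline{\F}_p$, $\overline{\Q}$ and $\overline{\F_p(t)}$. For the last two fields the theorem shows that the question is equivalent to special cases of the conjectures of Bloch and Beilinson. We do not prove those cases.

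Section \ref{s:alb} reduces the problem to surfaces and recasts the construction of \cite{BE} as the splitting of a motive. In section \ref{s:surf} we attach to an open surface a class whose vanishing is necessary and sufficient for a full trivialization. In section \ref{s:sym} we realize every symbol as an obstruction and prove the main result.

The last section shows that over $\C$ failure is the rule, in all degrees. If $X$ is smooth projective of dimension $\ge2$ and $D$ is very general and sufficiently ample, every element of \eqref{end} acts on $\bigoplus_{i>0}H^i(U)$ by a scalar (Theorem \ref{thm:gen}). In particular $\pi^1$ is then algebraic only if $H^1(X)=0$. The input is Nori's connectivity theorem \cite{No}.

The Albanese variety is known to be a canonical quotient of $M(U)$ \cite{SS}, \cite{BK}, and this quotient splits off when $U$ is semiabelian \cite{AEH}. The closest negative result known to us is O'Sullivan's example of an open surface whose motive is not finite dimensional \cite[\S5]{Ma}. There the obstruction links $H^2$ to $H^3$ and does not affect $\pi^1$. The use of $0$-cycles to obstruct statements of Hodge type for open or singular varieties goes back to Bloch and Jannsen \cite{Ja}. Our orthogonality arguments are instances of Bondarko's theory of weights \cite{Bo}.

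\section{The Albanese motive}\label{s:alb}

Varieties are separated and irreducible. Cohomology has coefficients in $\Q_\ell$ with $\ell\ne{\rm char}\,k$; over $\C$ one may use Betti cohomology instead. Tate twists of cohomology groups are suppressed, and Chow groups are tensored with $\Q$.

We work in Voevodsky's category $DM$ of geometric motives over $k$ with rational coefficients (\cite{Vo}; see \cite{CD}, \cite{Ke} for positive characteristic). We write $\LL=\Q(1)[2]$, $M^*$ for the dual of $M$, and $H_*$ for the homological realization. Chow motives form a full subcategory, and
\begin{equation}\label{wt}
\Hom(Q,Q'[n])=0\quad\text{for Chow motives $Q,Q'$ and $n>0$.}
\end{equation}
The equality \eqref{end} is the duality $M(U)^*=M^c(U)\otimes\LL^{\otimes -d}$.

We use the following facts from \cite{Or}, \cite{BK}, \cite{AEH}. A semiabelian variety $G$ defines a sheaf with transfers $G\otimes\Q$, hence an object of $DM$, again denoted $G$. This functor is fully faithful on the isogeny category and takes exact sequences to triangles. One has $\Hom(M(Y),G)=G(Y)\otimes\Q$ for $Y$ smooth, $\G_m=\LL[-1]$, and $H_*(G)=V_\ell G$, placed in degree $1$. Since $\Q$, $G$ and $\G_m$ are sheaves in degree $0$ and $G$ is connected,
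\begin{equation}\label{van}
\begin{gathered}
\Hom(G,\Q)=\Hom(\LL,\Q)=\Hom(\LL,G)=0,\\
\Hom(\Q,G[1])=\Hom(\Q,\LL[1])=0.
\end{gathered}
\end{equation}
For $U$ smooth with a base point, the map to Serre's semiabelian Albanese variety defines $\alb_U:M(U)\to\Alb(U)$, which is bijective on $H_1$. A smooth projective curve $C$ with Jacobian $J$ has $M(C)=\Q\oplus J\oplus\LL$. So an abelian variety $A$ is a Chow motive, a summand of the motive of a curve, and $A^*\otimes\LL=A^\vee$. The group $\Hom(A,\LL)=A^\vee(k)\otimes\Q$ classifies extensions of $A$ by $\G_m$ up to isogeny. The line bundle $P_a$ attached to $a\in A^\vee(k)$ has $c_1(P_a)=a\circ\alb_A$.

Put $K(G,G')=\Hom(\Q,G\otimes G')$. By Kahn and Yamazaki \cite{KY} this is Somekawa's group \cite{So} $K(k;G,G')\otimes\Q$. In particular it is spanned by the symbols $\{g,g'\}=g\otimes g'$ with $g\in G(k)$, $g'\in G'(k)$. Duality gives
\begin{equation}\label{K}
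\Hom(A,G\otimes\LL)=K(A^\vee,G),\qquad (b\otimes1_\LL)\circ a\longleftrightarrow\pm\{a,b\},
\end{equation}
for $a\in A^\vee(k)$ and $b\in G(k)$.

\begin{defn}
A smooth variety $U$ is \emph{split} if $\alb_U$ has a section in $DM$.
\end{defn}

As $\Hom(G,\Q)=0$, the base point plays no role in this definition.

\begin{lem}\label{lem:split}
{\rm (i)} If $U$ is split, $\pi^1$ is induced by an idempotent of $M(U)$.

{\rm (ii)} If there are a semiabelian variety $G$ and a morphism $G\to M(U)$ which is bijective on $H_1$, then $U$ is split.

{\rm (iii)} If a morphism $U'\to U$ of smooth varieties is bijective on $H_1$ and $U'$ is split, then $U$ is split.
\end{lem}
\begin{proof}
In (i), take $s\circ\alb_U$ for a section $s$. In (ii), the composite $G\to\Alb(U)$ is bijective on $V_\ell$, hence invertible in the isogeny category. Assertion (iii) follows from (ii).
\end{proof}

\begin{lem}\label{lem:lef}
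For every smooth variety $U$ there are a smooth affine surface $S$ and a morphism $S\to U$ which is bijective on $H_1$.
\end{lem}
\begin{proof}
By Jouanolou and Thomason \cite[Proposition 4.4]{We}, some torsor under a vector bundle on $U$ is affine. Replacing $U$ by the product of this torsor with $\A^2$, we may assume that $U$ is closed in an affine space and has dimension $m\ge2$. For a general hyperplane $H$ the section $U\cap H$ is smooth. Deligne's weak Lefschetz theorem \cite[Corollary 3.4.1]{Ka} says that $H^j(U)\to H^j(U\cap H)$ is bijective for $j\le m-2$. We cut until $m=2$.
\end{proof}

Now let $X$ be smooth projective, let $U=X\setminus D$ be dense open, and let $D_1,\dots,D_r$ be the components of $D$ of codimension $1$. Put $A=\Alb(X)$, and let $N$ be the cone of $M(U)\to M(X)$. The classes of the $D_i$ with support in $D$ define a morphism $N\to\LL^{\oplus r}$, whose fibre we call $N_0$. Let $M^\sharp$ be the fibre of the composite $c:M(X)\to N\to\LL^{\oplus r}$. The octahedral axiom gives a triangle
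\begin{equation}\label{tri}
N_0[-1]\xrightarrow{\ \iota\ }M(U)\xrightarrow{\ p\ }M^\sharp\xrightarrow{\ \partial\ }N_0 .
\end{equation}
By purity $H_j(N_0)=0$ for $j\le2$, so $p$ is bijective on $H_1$.

\begin{prop}\label{prop:sharp}
There is a decomposition $M^\sharp=G\oplus R$. Here $G$ is an extension of $A$ by a torus, and $R$ is a direct summand of $M(X)$ with $H_1(R)=0$ and $H_3(R)=H_3(X)$.
\end{prop}
\begin{proof}
The first step is Murre's \cite{Mu}. If $C\subset X$ is a smooth curve cut out by ample divisors, the composite $J\to M(C)\to M(X)\to A$ is a surjection of abelian varieties. By Poincar\'e reducibility, $\alb_X$ has a section $s$.

After a change of basis in the $\Q$-span of the $D_i$, we can write $c=(c',c'')$, where $c':M(X)\to\LL^{\oplus t}$ is given by numerically trivial divisors and $c''$ by divisors which are numerically independent. Since $\Hom(\LL,M(X))=CH_1(X)$, a family of $1$-cycles dual to the latter divisors gives a section $\beta$ of $c''$. By \eqref{van} we have $\alb_X\circ\beta=0$. Hence $(s-\beta c''s,\beta)$ is a section of $(\alb_X,c'')$, and
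$$M(X)=A\oplus\LL^{\oplus(r-t)}\oplus R,$$
with $R$ the kernel of $(\alb_X,c'')$.

A numerically trivial divisor has a multiple whose class is pulled back from $A^\vee(k)$. So $c'=\epsilon\circ\alb_X$ for some $\epsilon:A\to\LL^{\oplus t}$. Thus $c$ is the direct sum of $\epsilon$, an identity map, and $R\to0$. The fibre $G$ of $\epsilon$ is an extension of $A$ by $\G_m^t$, and $M^\sharp=G\oplus R$.
\end{proof}

\begin{rmk}
The composite $M(U)\to M^\sharp\to G\to M^\sharp$ amounts to a cycle on $X\times U$ together with trivializations of the divisors on $U$ to which it carries the $D_i$. It is the identity on $H_1$ and zero in the other degrees. So the proposition is a motivic form of \cite[Theorem 2.8]{BE}. To complete the trivialization one has to lift through $p$.
\end{rmk}

\section{Open surfaces}\label{s:surf}

In this section $U$ is a smooth surface. We choose a smooth projective completion $X$ for which $D$ is a strict normal crossings divisor, as is possible in any characteristic. We keep the notation of \eqref{tri} and Proposition \ref{prop:sharp}, and write
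$$\partial=(\omega,\rho):G\oplus R\longrightarrow N_0 .$$

\begin{lem}\label{lem:N0}
One has $N_0=(P\otimes\LL)\oplus E$, where $P$ is a semiabelian variety isogenous to $\Pic^0(D)$ and $E$ is a sum of copies of $\LL^{\otimes2}$.
\end{lem}
\begin{proof}
Dualizing the triangle $M(D)\to M(X)\to M^c(U)$ gives $N=M(D)^*\otimes\LL^{\otimes2}$. Let $\Sigma$ be the set of double points of $D$, and orient the edges of the dual graph $\Gamma$. The Mayer--Vietoris triangle $M(\Sigma)\to\bigoplus M(D_i)\to M(D)$ shows that $N\otimes\LL^{\otimes-1}$ is the fibre of the map $\bigoplus M(D_i)\to\LL^{\oplus\Sigma}$ given by the classes of the double points, with signs.

The morphism $N\to\LL^{\oplus r}$ is induced by the structure maps $M(D_i)\to\Q$. If $J_i$ is the Jacobian of $D_i$, it follows that $N_0\otimes\LL^{\otimes-1}$ is the fibre of
$$\bigoplus_iJ_i\ \oplus\ \LL^{\oplus r}\longrightarrow\LL^{\oplus\Sigma}.$$
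On $\LL^{\oplus r}$ this map is the coboundary of $\Gamma$. The fibre is therefore the sum of $H^0(\Gamma,\Q)\otimes\LL$ and the fibre $P$ of $\bigoplus J_i\to H^1(\Gamma,\Q)\otimes\LL$. So $P$ is an extension of $\prod J_i$ by a torus with rational character group $H_1(\Gamma,\Q)$. Its class sends a loop to the divisors of degree $0$ which the loop marks on the $D_i$. This is the usual description of $\Pic^0(D)$.
\end{proof}

\begin{lem}\label{lem:hom}
{\rm (i)} $\Hom(G,E)=0$, and $\Hom(G,N_0)=\Hom(G,P\otimes\LL)$ is a quotient of $K(\Pic^0X,\Pic^0D)$.

{\rm (ii)} $\Hom(N_0[-1],M^\sharp)=0$.
\end{lem}
\begin{proof}
(i) The toric part of $G$ is a sum of copies of $\LL[-1]$. By \eqref{van} it has no nonzero map to $E$ or to $P\otimes\LL$. So $\Hom(G,E)$ and $\Hom(G,P\otimes\LL)$ are quotients of $\Hom(A,E)$ and $\Hom(A,P\otimes\LL)$. The first group is zero because $CH^2$ of a curve is zero. The second is $K(A^\vee,P)$ by \eqref{K}.

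(ii) By the definition of $M^\sharp$ it suffices to show that $\Hom(N_0,\LL)$ and $\Hom(N_0,M(X)[1])$ vanish. For the first group use Lemma \ref{lem:N0} and \eqref{van}. For the second use \eqref{wt}, noting that $N_0$ is an extension of a Chow motive by copies of $\LL^{\otimes2}[-1]$.
\end{proof}

\begin{thm}\label{thm:surf}
For a smooth surface $U$ the following are equivalent.
\begin{itemize}
\item[(a)] $\pi^1$ is algebraic.
\item[(b)] $U$ is split.
\item[(c)] The class of $\omega$ in $\Hom(G,N_0)/\rho\circ\Hom(G,R)$ is zero.
\end{itemize}
The group in {\rm (c)} is a quotient of $K(\Pic^0X,\Pic^0D)$.
\end{thm}
\begin{proof}
The last assertion is Lemma \ref{lem:hom}(i), and (b)$\Rightarrow$(a) is Lemma \ref{lem:split}(i). If $\omega=\rho\tau$, then $(1,-\tau):G\to G\oplus R$ is killed by $\partial$, so it lifts to $M(U)$. The lift is bijective on $H_1$. Thus (c)$\Rightarrow$(b) by Lemma \ref{lem:split}(ii).

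Assume (a), and let $f\in\End(M(U))$ induce $\pi^1$. By Lemma \ref{lem:hom}(ii) we have $pf\iota=0$. So $f$ extends to an endomorphism of the triangle \eqref{tri}, acting by $f^\sharp$ on $M^\sharp$ and by $g$ on $N_0$. As $f^\sharp$ is the identity on $H_1$, its restriction to $G$ has the form $(1,\tau):G\to G\oplus R$. The relation $g\partial=\partial f^\sharp$ gives
\begin{equation}\label{gw}
g\omega=\omega+\rho\tau .
\end{equation}
It remains to show that $g\omega$ factors through $\rho$.

Let $\phi\otimes1$, with $\phi\in\End(P)\otimes\Q$, be the component of $g$ from $P\otimes\LL$ to itself. Since $\Hom(G,E)=0$, we may regard $\omega$ and $g\omega$ as maps to $P\otimes\LL$, and then $g\omega=(\phi\otimes1)\omega$. Consider the exact sequence
$$H_3(R)\xrightarrow{\ \rho\ }H_3(N_0)=V_\ell P\xrightarrow{\ \iota\ }H_2(U).$$
Since $f$ is zero on $H_2(U)$, we have $\phi(V_\ell P)\subset\rho(H_3(R))$.

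The dual of $\alb_X$ is a morphism $A^\vee\otimes\LL\to M(X)$. Projecting to $R$ we get $\sigma:A^\vee\otimes\LL\to R$, which is bijective on $H_3$. Let $\psi\otimes1$, with $\psi:A^\vee\to P$, be the component of $\rho\sigma$ in $P\otimes\LL$. Then $\phi(V_\ell P)\subset\psi(V_\ell A^\vee)$, so the image of $\phi$ lies in the image of $\psi$. By Poincar\'e reducibility for $A^\vee$, there is $\chi:P\to A^\vee$ in the isogeny category with $\phi=\psi\chi$.

The two morphisms $g\omega$ and $\rho\sigma(\chi\otimes1)\omega$ from $G$ to $N_0$ now have the same component in $P\otimes\LL$. They are equal because $\Hom(G,E)=0$. With \eqref{gw} this proves (c).
\end{proof}

In particular, for a surface the algebraicity of $\pi^1$ does not depend on $\ell$. It holds over any $k$ if $H^1(X)=0$, or if $D$ is a disjoint union of trees of rational curves.

\begin{ex}\label{ex:FP}
Let $L$ be a line bundle of degree $n\ne0$ on a smooth projective curve $C$, and let $U$ be the complement of its zero section. We claim that $\pi^1$ is algebraic if and only if
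$$z(L)=L\times L-n\,\Delta_*L\in CH_0(C\times C)$$
is zero. The Gysin triangle is
$$M(U)\longrightarrow M(C)\xrightarrow{\ \gamma\ }M(C)\otimes\LL,$$
where $\gamma$ is the correspondence $\Delta_*L$. As $n\ne0$, we have $H_1(U)=H_1(C)$. So $U$ is split if and only if $\alb_C$ has a section $s$ with $\gamma s=0$.

Decompose $M(C)=\Q\oplus J\oplus\LL$ using the $0$-cycle $e=L/n$, and write $\gamma=n\,e\times e-z(L)/n$. The first term is multiplication by $n$ from the summand $\LL$ of the source to the summand $\Q\otimes\LL$ of the target. The cycle $z(L)$ has zero image under both projections, so it lies in the summand $K(J,J)=\Hom(J,J\otimes\LL)$. A section of $\alb_C$ has the form $s=(0,1,x)$ with $x\in\Hom(J,\LL)$, and the components of $\gamma s$ are $nx$ and $-z(L)/n$. The claim follows from Theorem \ref{thm:surf}.

For $L$ the canonical bundle, $z(L)$ is the Faber--Pandharipande cycle. It is nonzero on the generic curve of genus $\ge4$, by Green and Griffiths \cite{GG} in characteristic $0$ and by Yin \cite{Yi} in general.
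\end{ex}

\section{Symbols and the ground field}\label{s:sym}

To obtain a converse to the vanishing criterion of Theorem \ref{thm:surf}, we construct a variety whose splitting forces a prescribed symbol to vanish. In this section $G$ is an arbitrary nonzero semiabelian variety.

\begin{lem}\label{lem:Y}
Let $b\in G(k)$. There are a smooth quasi-projective variety $Y$, a morphism $u:Y\to G$ which is bijective on $H^1$, and a line bundle $L$ on $Y$, such that $\lambda=c_1(L):M(Y)\to\LL$ is nonzero in $H^2(Y)$ while
$$(b\otimes1)\circ\lambda=0\quad\text{in }\Hom(M(Y),G\otimes\LL).$$
\end{lem}
\begin{proof}
Let $W$ be the blow-up of $\P^1\times G$ at the points $(0,0)$ and $(\infty,b)$. Let $Y\subset W$ be the complement of the strict transforms of $0\times G$ and $\infty\times G$. Denote by $x:Y\to\P^1$ and $u:Y\to G$ the projections, and put $L=x^*\sO(1)$.

We have $H^1(W)=H^1(G)$. The group $H^2(W)$ is the direct sum of $H^2(G)$ and the lines spanned by the pullback $h$ of $c_1(\sO(1))$ and by the exceptional classes $e_0,e_\infty$. The two divisors removed have classes $h-e_0$ and $h-e_\infty$. These are independent, and $h$ is not in their span. The localization sequence shows that $H^1(Y)=H^1(G)$ and that $\lambda\ne0$ in $H^2(Y)$.

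The fibres $x^{-1}(0)$ and $x^{-1}(\infty)$ are open subsets of the exceptional divisors. They are smooth divisors of class $\lambda$, on which $u$ is constant with values $0$ and $b$ respectively. Write $i_0,i_\infty$ for their inclusions, and view $u$ and $b$ as elements of $\Hom(M(Y),G)$. The projection formula gives
$$u\cup\lambda=i_{0*}i_0^*u=0,\qquad (u-b)\cup\lambda=i_{\infty*}i_\infty^*(u-b)=0$$
in $\Hom(M(Y),G\otimes\LL)$. Hence $(b\otimes1)\circ\lambda=b\cup\lambda=0$.
\end{proof}

\begin{prop}\label{prop:sym}
Let $A$ be an abelian variety, $a\in A^\vee(k)$ and $b\in G(k)$. With $Y$ and $L$ as above, let $U$ be the complement of the zero section in the line bundle $P_a\boxtimes L$ on $A\times Y$. If $U$ is split, then $\{a,b\}=0$ in $K(A^\vee,G)$.
\end{prop}
\begin{proof}
The class of $P_a\boxtimes L$ in $H^2(A\times Y)$ is nonzero, so
$$H^1(U)=H^1(A\times Y)=H^1(A\times G).$$
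Thus $\Alb(U)\to A\times G$ is an isogeny. Let $p_A,p_Y$ be the projections of $U$ to $A$ and $Y$. Restricting a section of $\alb_U$ to the factor $A$, we get $s:A\to M(U)$ with $\alb_A\circ p_A\circ s=1$.

The bundle $P_a\boxtimes L$ becomes trivial on $U$, so
$$a\circ\alb_A\circ p_A+\lambda\circ p_Y=0\quad\text{in }\Hom(M(U),\LL).$$
Composing with $s$ gives $a=-\lambda\circ p_Y\circ s$. By Lemma \ref{lem:Y} it follows that $(b\otimes1)\circ a=0$, and we conclude by \eqref{K}.
\end{proof}

\begin{lem}\label{lem:nonzero}
If $k$ is not an algebraic closure of $\F_p$, $\Q$ or $\F_p(t)$, there is an elliptic curve $A$ over $k$ with $K(A^\vee,\G_m)\ne0$.
\end{lem}
\begin{proof}
The field $k$ contains a rational function field $k_1(t)$, where $k_1$ is an algebraic closure of $\Q$ or of $\F_p(s)$. Choose an elliptic curve $A$ over $k_1$ with a point $a\in A^\vee(k_1)$ of infinite order. The class
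$$c_1(P_a)\cup t\in H^3_M(A_{k_1(t)},\Q(2))$$
has residue $\pm c_1(P_a)\ne0$ in $CH^1(A)$ at $t=0$, so it is nonzero. Motivic cohomology with rational coefficients injects under field extension, so the class remains nonzero over $k$. There it equals $(t\otimes1)\circ a\circ\alb_A$ up to sign. By \eqref{K}, $\{a,t\}\ne0$.
\end{proof}

\begin{thm}\label{thm:main}
For an algebraically closed field $k$ the following are equivalent.
\begin{itemize}
\item[(a)] Every smooth variety over $k$ is split.
\item[(b)] $\pi^1$ is algebraic for every smooth variety over $k$.
\item[(c)] $\pi^1$ is algebraic for every smooth affine surface over $k$.
\item[(d)] $K(k;A,G)$ is torsion for every abelian variety $A$ and every semiabelian variety $G$ over $k$.
\end{itemize}
These conditions hold for $k=\overline{\F}_p$. They fail if $k$ has positive transcendence degree over $\Q$, or transcendence degree at least $2$ over $\F_p$.
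\end{thm}
\begin{proof}
Lemma \ref{lem:split}(i) gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial. Under (c), smooth affine surfaces are split by Theorem \ref{thm:surf}, and (a) follows from Lemmas \ref{lem:lef} and \ref{lem:split}(iii). Since symbols span the $K$-groups, Proposition \ref{prop:sym} gives (a)$\Rightarrow$(d). Theorem \ref{thm:surf} gives (d)$\Rightarrow$(c).

Over $\overline{\F}_p$ the group $A(k)$ is torsion, so all symbols vanish rationally and (d) holds. The last assertion is Lemma \ref{lem:nonzero}.
\end{proof}

\begin{cor}
Suppose $k$ is as in Lemma \ref{lem:nonzero}. For every $i\ge1$ there is a smooth affine variety of dimension $i+1$ over $k$ for which $\pi^i$ is not algebraic.
\end{cor}
\begin{proof}
Let $S$ be a smooth affine surface for which $\pi^1$ is not algebraic. The motive $M(S)(i-1)[i-1]$ is a direct summand of $M(S\times\G_m^{i-1})$. An endomorphism of the latter inducing $\pi^i$ would have a diagonal component inducing $\pi^1$ on $S$.
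\end{proof}

\begin{rmk}
A semiabelian variety is an extension of an abelian variety by a torus, and any abelian variety is an isogeny factor of a Jacobian. So (d) says that $K(J,J)=K(J,\G_m)=0$ for the Jacobian $J$ of every smooth projective curve $C$ over $k$. These two groups are the Albanese kernel of $C\times C$ and Bloch's group $\ker(SK_1(C)\to k^\times)$, tensored with $\Q$. For $k=\overline{\Q}$ and $k=\overline{\F_p(t)}$ their vanishing is predicted by the conjectures of Bloch and Beilinson. By the theorem, fully trivializing $\pi^1$ for all $U$ over one of these fields is equivalent to proving that prediction.
\end{rmk}

\section{Very general divisors at infinity}

We now take $k=\C$ and Betti cohomology with $\Q$-coefficients. Let $X$ be smooth projective of dimension $d=n+1\ge2$, let $L$ be ample, and let $S\subset|L^{\otimes m}|$ be the open set of smooth divisors. For a smooth morphism $T\to S$ with $T$ connected and nonempty, let $\sD_T\subset X\times T$ be the pullback of the universal divisor. Write $q:\sD_T\to T$ for the projection and $g:\sU_T\to T$ for the family of complements. We use the following form of Nori's theorem.

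\begin{thm}[{Nori \cite[Theorem 3]{No}}]\label{thm:nori}
If $m$ is sufficiently large in terms of $X$ and $L$, then for every smooth morphism $T\to S$ the Hodge filtration satisfies
$$F^cH^{n+c}(X\times T,\sD_T;\C)=0\qquad\text{for all }c\le d.$$
\end{thm}

Let $\sV$ be the local system of vanishing cohomology, so that $R^nq_*\Q=H^n(X)\oplus\sV$. The Zariski closure of its monodromy group on $S$ is the full symplectic group if $n$ is odd. If $n$ is even it is the full orthogonal group, unless $\sV$ is of Hodge type $(n/2,n/2)$ \cite[\S4.4]{De2}. The Hodge number $h^{n,0}(\sV)$ tends to infinity with $m$, and $\pi_1(T)$ has image of finite index in $\pi_1(S)$. We may therefore take $m$ so large that Theorem \ref{thm:nori} holds and, for every $T$,
\begin{equation}\label{irr}
\text{$\sV$ is absolutely irreducible on $T$, of rank at least $2$.}
\end{equation}

\begin{lem}\label{lem:nori}
For $t\in T(\C)$ and $d\le j<2d$, the restriction map
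$$H^j(X\times T,\sD_T)\longrightarrow H^j(X\times t)$$
is zero.
\end{lem}
\begin{proof}
The image is a pure Hodge structure $I$ of weight $j$. By strictness and Theorem \ref{thm:nori}, $F^{j-n}I=0$. By Hodge symmetry each type $(a,b)$ occurring in $I$ has $a,b\le j-d$. If $I\ne0$, this forces $j\le2(j-d)$, that is $j\ge2d$.
\end{proof}

For $D\in S$ and $U=X\setminus D$, put $K^j=\ker(H^j(X)\to H^j(D))$, which is independent of $D$. By the Lefschetz theorems, this restriction map is injective for $j\le n$ and surjective for $j\ne n$. Hence $R^jg_!\Q=0$ for $j<d$, the sheaf $R^jg_!\Q$ is constant with fibre $K^j$ for $j>d$, and there is an exact sequence
\begin{equation}\label{mid}
0\to\sV\to R^dg_!\Q\to K^d\to0 .
\end{equation}

\begin{prop}\label{prop:rigid}
Let $\phi$ be an endomorphism of $\sK=Rg_!\Q$ in the derived category of sheaves on $T(\C)$. There is $\mu\in\Q$ such that $\phi$ acts on $R^jg_!\Q$ as multiplication by $\mu$ for all $j<2d$.
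\end{prop}
\begin{proof}
By \eqref{irr} there is no nonzero map in either direction between $\sV$ and a constant sheaf. So $\phi$ preserves $\sV$ in \eqref{mid}, and acts on it by a scalar $\mu$. Subtracting $\mu$, we may assume that $\phi$ kills $\sV$.

Consider the triangle $\sK\to\sA\to\sB$, where $\sB=Rq_*\Q$ and $\sA$ is the constant complex $\bigoplus_jH^j(X)[-j]$. By Deligne's theorem \cite{De1}, $\sB$ is the sum of its shifted cohomology sheaves. So the inclusion $\sV\subset R^nq_*\Q$ is induced by a morphism $\sV[-n]\to\sB$, whose cone we call $\sB'$. Let $\sK'$ be the cone of the composite
$$v:\sV[-d]\longrightarrow\sB[-1]\longrightarrow\sK .$$
The octahedral axiom gives a triangle $\sK'\to\sA\to\sB'$. Choose a complement $W^j$ to $K^j$ in each $H^j(X)$. The constant complex $\bigoplus_jW^j[-j]\subset\sA$ maps isomorphically to $\sB'$. Therefore $\sK'$ is isomorphic to the constant complex $\bigoplus_jK^j[-j]$. In particular, every element of a stalk $H^j(\sK'_t)$ extends to $H^j(T,\sK')$.

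As $\sK$ is concentrated in degrees $\ge d$, we have $\Hom(\sV[-d],\sK)=\Hom(\sV,R^dg_!\Q)$. Hence $\phi v=0$, and $\phi$ factors as $\sK\to\sK'\xrightarrow{\psi}\sK$.

Let $d\le j<2d$ and $y\in H^j(\sK_t)$. Extend the image of $y$ in $H^j(\sK'_t)$ to a class $\tilde y\in H^j(T,\sK')$. Then $\phi(y)$ is the value at $t$ of the class
$$\psi(\tilde y)\in H^j(T,\sK)=H^j(X\times T,\sD_T).$$
By Lemma \ref{lem:nori}, $\phi(y)$ has zero image in $H^j(X)$. For $j>d$ this means that $\phi(y)=0$. For $j=d$ it means that $\phi$ takes values in $\sV$. By \eqref{mid}, $\phi$ is then given by a map of local systems $K^d\to\sV$, which is zero.
\end{proof}

\begin{thm}\label{thm:gen}
Let $X$ be a smooth projective complex variety of dimension $d\ge2$, and let $L$ be ample. Let $m$ be sufficiently large, let $D\in|L^{\otimes m}|$ be very general, and put $U=X\setminus D$. Then every endomorphism of $M(U)$ acts on $\bigoplus_{i>0}H^i(U)$ as multiplication by a rational number.

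Consequently, for $0<i<d$ the projector $\pi^i$ is algebraic if and only if the Betti numbers of $X$ satisfy $b_i=b_{i-2}$. The projector $\pi^d$ is algebraic if and only if this equality holds for all $0<i<d$. In particular $\pi^1$ is algebraic if and only if $H^1(X)=0$.
\end{thm}
\begin{proof}
Choose a countable algebraically closed field $k_0\subset\C$ over which $X$ and $L$ are defined, and let $S_0$ be the model of $S$ over $k_0$. We take $D$ to be any complex point lying over the generic point of $S_0$.

Let $f\in\End(M(U))$. Over $S_0$, the scheme ${\rm Spec}\,\C$ is a filtered limit of integral affine schemes $T_0$ which are smooth over $S_0$. By continuity \cite[Proposition 14.3.1]{CD}, $f$ is the pullback of an endomorphism of the relative motive of $\sU_{T_0}$ over some such $T_0$. The scheme $T=T_0\otimes_{k_0}\C$ is connected, and has a tautological complex point $t$ at which we recover $f$.

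The Betti realization commutes with the six operations \cite{Ay}, and it sends the relative motive of $\sU_T$ to $Rg_!\Q(d)[2d]$. So we obtain an endomorphism of $Rg_!\Q$ whose stalk at $t$ is the action of $f$ on $H^{2d-i}_c(U)=H_i(U)$. The first assertion now follows from Proposition \ref{prop:rigid}.

By \eqref{mid}, $H^d(U)\ne0$. For $0<i<d$ the Lefschetz theorems give $\dim H^i(U)=\dim K^{2d-i}=b_i-b_{i-2}$. So $\pi^i$ acts on $\bigoplus_{j>0}H^j(U)$ by a scalar only if $b_i=b_{i-2}$, and in that case $\pi^i=0$. Likewise $\pi^d$ acts by a scalar only if $H^i(U)=0$ for all $0<i<d$. In that case $\pi^d=1-\pi^0$, and $\pi^0$ is induced by any point of $U$.
\end{proof}

\begin{ex}
Let $X$ be a complex abelian variety of dimension $d\ge2$. Then $b_i>b_{i-2}$ for $0<i<d$. So none of $\pi^1,\dots,\pi^d$ is algebraic on the complement of a very general, sufficiently ample divisor, although all the K\"unneth projectors of $X$ itself are algebraic.
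\end{ex}

\begin{thebibliography}{99}

\bibitem{AEH} G. Ancona, S. Enright-Ward, A. Huber, On the motive of a commutative algebraic group, Doc. Math. 20 (2015), 807--858.

\bibitem{Ay} J. Ayoub, Note sur les op\'erations de Grothendieck et la r\'ealisation de Betti, J. Inst. Math. Jussieu 9 (2010), 225--263.

\bibitem{BK} L. Barbieri-Viale, B. Kahn, On the derived category of 1-motives, Ast\'erisque 381 (2016).

\bibitem{BE} S. Bloch, H. Esnault, K\"unneth projectors for open varieties, arXiv:math/0502447.

\bibitem{Bo} M. Bondarko, Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general), J. K-Theory 6 (2010), 387--504.

\bibitem{CD} D.-C. Cisinski, F. D\'eglise, Triangulated categories of mixed motives, Springer, 2019.

\bibitem{De1} P. Deligne, Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales, Publ. Math. IH\'ES 35 (1968), 107--126.

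\bibitem{De2} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{GG} M. Green, P. Griffiths, An interesting 0-cycle, Duke Math. J. 119 (2003), 261--313.

\bibitem{Ja} U. Jannsen, Mixed motives and algebraic $K$-theory, with appendices by S. Bloch and C. Schoen, Lecture Notes in Math. 1400, Springer, 1990.

\bibitem{KY} B. Kahn, T. Yamazaki, Voevodsky's motives and Weil reciprocity, Duke Math. J. 162 (2013), 2751--2796.

\bibitem{Ka} N. Katz, Affine cohomological transforms, perversity, and monodromy, J. Amer. Math. Soc. 6 (1993), 149--222.

\bibitem{Ke} S. Kelly, Voevodsky motives and $l$dh-descent, Ast\'erisque 391 (2017).

\bibitem{Kl} S. Kleiman, Algebraic cycles and the Weil conjectures, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 359--386.

\bibitem{Ma} C. Mazza, Schur functors and motives, K-Theory 33 (2004), 89--106.

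\bibitem{Mu} J. Murre, On the motive of an algebraic surface, J. reine angew. Math. 409 (1990), 190--204.

\bibitem{No} M. Nori, Algebraic cycles and Hodge theoretic connectivity, Invent. Math. 111 (1993), 349--373.

\bibitem{Or} F. Orgogozo, Isomotifs de dimension inf\'erieure ou \'egale \`a un, Manuscripta Math. 115 (2004), 339--360.

\bibitem{So} M. Somekawa, On Milnor $K$-groups attached to semi-abelian varieties, K-Theory 4 (1990), 105--119.

\bibitem{SS} M. Spie\ss, T. Szamuely, On the Albanese map for smooth quasi-projective varieties, Math. Ann. 325 (2003), 1--17.

\bibitem{Vo} V. Voevodsky, Triangulated categories of motives over a field, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, Princeton, 2000, 188--238.

\bibitem{We} C. Weibel, Homotopy algebraic $K$-theory, Contemp. Math. 83 (1989), 461--488.

\bibitem{Yi} Q. Yin, The generic nontriviality of the Faber--Pandharipande cycle, Int. Math. Res. Not. (2015), 1263--1277.

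\end{thebibliography}

\end{document}
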